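\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A one-step proof of the Hairer--Majda linear response theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
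Hairer and Majda gave general conditions under which the stationary averages of a Markov
process are differentiable in a parameter. Existing proofs first establish that the
invariant measure is continuous in the parameter and then differentiate it. We prove their
theorem in a few lines, without the first stage, by integrating a single perturbed test
function against the invariant measure. We also give a self-contained proof of their
application to polynomial stochastic differential equations, which needs neither a Harris
theorem nor bounds on the Malliavin matrix.
\end{abstract}

\section{Introduction}

Linear response theory predicts how the long-time averages of a system react to a small
change in its forcing, using only the statistics of the unperturbed system. Its use for
the climate was proposed by Leith \cite{Leith}. For dissipative stochastic systems, a
rigorous justification was given by Hairer and Majda \cite[Thm~2.3]{HM}. Their theorem
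allows degenerate noise and an infinite-dimensional state space, and it allows the
perturbation to cost one derivative of the test function.

This loss of a derivative is the only difficulty. By an identity known for finite chains
since \cite{Schweitzer}, the difference quotient of a stationary average is the integral of
a function depending on the parameter $a$ against the invariant measure $\mu_a$, which also
depends on $a$. The proofs known to us deal with this in two stages: they show that
$\mu_a$ is continuous in $a$, and then pass to the limit in both factors. In \cite{HM},
continuity comes from a Lipschitz estimate in a dual norm, the identification of that norm
with a Wasserstein distance, and an extension from weak convergence to unbounded
observables. The simplest version we know is that of Carigi, Kuna and Br\"ocker
\cite[Sec.~2.2]{CKB}, who obtain continuity on the range of the Poisson operator and extend
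it by density. The related theorem of Galatolo and Sedro \cite[Thm~1]{GS} for transfer
operators also begins with a stability statement.

Our aim is to dispense with the first stage. We add a corrector to the solution of the
Poisson equation, so that the first-order error is close to a \emph{constant}. A constant
has the same integral against every probability measure, so no convergence of $\mu_a$ is
needed. The proof consists of one expansion and one integration. The Poisson equation is
used as in \cite{HM}, and the use of density is taken from \cite{CKB}. The corrector is the
perturbed test function device of averaging and homogenisation \cite{Kurtz,PSV,Evans},
whose exact form is familiar in expansions of invariant measures \cite{LS}. Our
contribution is the observation that an inexact corrector absorbs the loss of a derivative
and proves the whole theorem at once.

Section~\ref{sec:main} contains the theorem and its complete proof.
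Section~\ref{sec:domain} records which hypotheses that proof uses. In
Section~\ref{sec:SDE}, which is not needed for the main result, we use this to shorten the
proof of linear response for the stochastic differential equations of \cite[Thm~4.4]{HM}.

\section{Main result}\label{sec:main}

Let $\CB$ be a separable Banach space. For each $a$ near some $a_0\in\R$, let
$(\CP_t^a)_{t\ge0}$ be a Markov semigroup on $\CB$, given by transition kernels, and let
$\mu_a$ be any one of its invariant probability measures. We write
$\scal{\phi,\mu}=\int\phi\,d\mu$ and fix a time $t>0$.

The function spaces are those of \cite{HM}. Take continuous weights
$U,V,W\colon\CB\to[1,\infty)$ with $U\ge V$, and set
\[
\|\phi\|_{1;V,W}=\sup_{x\in\CB}\Bigl(\frac{|\phi(x)|}{V(x)}+\frac{\|D\phi(x)\|}{W(x)}\Bigr)\;,
\qquad
\|\phi\|_U=\sup_{x\in\CB}\frac{|\phi(x)|}{U(x)}\;.
\]
The Banach spaces $\CC^1_{V,W}$ and $\CC_U$ are the closed linear spans, for these two
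norms, of the functions $\hat\phi\circ T$, where $T\colon\CB\to\R^n$ is bounded and linear
and $\hat\phi$ is smooth with compact support. Both contain the constants. Since
$\|\cdot\|_U\le\|\cdot\|_{1;V,W}$, the first is a dense subspace of the second.

\begin{assumption}\label{ass:gap}
The operator $\CP_t^{a_0}$ acts on $\CC^1_{V,W}$ and, for some $\rho<1$ and all $\phi$ in
this space,
$\|\CP_t^{a_0}\phi-\scal{\phi,\mu_{a_0}}\|_{1;V,W}\le\rho\|\phi-\scal{\phi,\mu_{a_0}}\|_{1;V,W}$.
\end{assumption}

\begin{assumption}\label{ass:diff}
For each $\phi\in\CC^1_{V,W}$, the $\CC_U$-valued map $a\mapsto\CP_t^a\phi$ has a
derivative $\partial\CP_t^{a_0}\phi$ at $a_0$.
\end{assumption}

\begin{assumption}\label{ass:bound}
There is a constant $K$ such that $\scal{U,\mu_a}\le K$ for all $a$ near $a_0$.
\end{assumption}

By Assumption~\ref{ass:bound} and invariance, every $u\in\CC_U$ satisfies
\begin{equation}\label{e:basic}
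|\scal{u,\mu_a}|\le K\|u\|_U\;,\qquad \scal{u-\CP_t^au,\mu_a}=0\;.
\end{equation}
The functions in $\CC^1_{V,W}$ that are centred for $\mu_{a_0}$ therefore form a closed
subspace, which $\CP_t^{a_0}$ preserves and, by Assumption~\ref{ass:gap}, contracts. The
Neumann series inverts $1-\CP_t^{a_0}$ there. For $\phi\in\CC^1_{V,W}$, we write
$R\phi=(1-\CP_t^{a_0})^{-1}(\phi-\scal{\phi,\mu_{a_0}})\in\CC^1_{V,W}$, so that
\begin{equation}\label{e:Poisson}
(1-\CP_t^{a_0})R\phi=\phi-\scal{\phi,\mu_{a_0}}\;.
\end{equation}

\begin{theorem}[Hairer--Majda]\label{theo:linresp}
Under Assumptions~\ref{ass:gap}--\ref{ass:bound}, for every $\phi\in\CC^1_{V,W}$, the
function $a\mapsto\scal{\phi,\mu_a}$ has a derivative at $a_0$, namely
\begin{equation}\label{e:LR}
\frac{d}{da}\scal{\phi,\mu_a}\Big|_{a=a_0}
=\bigl\langle\partial\CP_t^{a_0}(1-\CP_t^{a_0})^{-1}\bigl(\phi-\scal{\phi,\mu_{a_0}}\bigr),\mu_{a_0}\bigr\rangle\;.
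\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Thm~2.3]{HM}, where it is assumed in addition that the weights are
$\CC^1$, that the derivative in Assumption~\ref{ass:diff} exists in a neighbourhood of
$a_0$, and that it is a bounded operator. As there, $\mu_a$ need not be the only invariant
measure when $a\ne a_0$.
\end{remark}

\begin{proof}
Take $a_0=0$ and abbreviate $\CP_a=\CP_t^a$, $\mu=\mu_0$. Let
$g=\partial\CP_t^{0}R\phi\in\CC_U$, so that the right hand side of \eqref{e:LR} is
$\scal{g,\mu}$, and fix any $f\in\CC^1_{V,W}$. By Assumption~\ref{ass:diff}, we have
$\CP_aR\phi=\CP_0R\phi+ag+o(a)$ and $\CP_aRf=\CP_0Rf+o(1)$ in $\CC_U$. With
\eqref{e:Poisson}, this gives
\[
(1-\CP_a)(R\phi+aRf)=\phi-\scal{\phi,\mu}+a\bigl(f-g-\scal{f,\mu}\bigr)+o(a)
\qquad\text{in }\CC_U\;.
\]
Integrate against $\mu_a$. By \eqref{e:basic}, the left hand side gives zero and the
remainder stays $o(a)$. Hence
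\[
\limsup_{a\to0}\Bigl|\frac{\scal{\phi,\mu_a-\mu}}{a}-\scal{g,\mu}\Bigr|
=\limsup_{a\to0}|\scal{g-f,\mu_a-\mu}|\le2K\|g-f\|_U\;.
\]
Since $\CC^1_{V,W}$ is dense in $\CC_U$, the infimum of the last expression over $f$ is
zero.
\end{proof}

\section{Domain of applicability}\label{sec:domain}

The spectral gap entered only through \eqref{e:Poisson}, and we never estimated
$R\phi$ or $Rf$. It can therefore be replaced by a purely qualitative condition.

\begin{assumption}\label{ass:Poisson}
For each $\phi\in\CC^1_{V,W}$, equation \eqref{e:Poisson} has a solution
$R\phi\in\CC^1_{V,W}$.
\end{assumption}

\begin{corollary}\label{cor:Poisson}
Under Assumptions~\ref{ass:diff}--\ref{ass:Poisson}, for every $\phi\in\CC^1_{V,W}$, the
derivative of $\scal{\phi,\mu_a}$ at $a_0$ exists and equals
$\scal{\partial\CP_t^{a_0}R\phi,\mu_{a_0}}$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{theo:linresp} applies word for word.
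\end{proof}

Relaxations of the spectral gap of this kind also appear in \cite[Sec.~2.2]{CKB}. The
proof used only the single operator $\CP_a$, so it covers Markov chains as well.

\begin{remark}
One would like to take $f=g$, which makes the first-order error exactly constant. The loss
of a derivative forbids this, and some use of the fact that $g$ can be approximated is
unavoidable. Indeed, take $\CB=\R$, unit weights, and $\CP_au(x)=u(a\kappa(x))$, where
$\kappa=1$ on $(-\infty,0]$ and $\kappa=2$ on $(0,\infty)$. Assumptions~\ref{ass:gap}
and~\ref{ass:bound} hold at $a_0=0$, and $(\CP_au-\CP_0u)/a$ converges uniformly to
$u'(0)\kappa$, which is bounded but in general not in $\CC_U$. The invariant measure is
$\delta_a$ for $a\le0$ and $\delta_{2a}$ for $a>0$, so linear response fails.
\end{remark}

\section{Application to stochastic differential equations}\label{sec:SDE}

Fix $M,N\ge1$ and consider, in $\R^d$, the equation
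\begin{equation}\label{e:SDE}
dx_s=\N(x_s)\,ds+\Sigma\,dw_s\;,\qquad \N(x)=\sum_{k=0}^N\N_k(x,\ldots,x)\;,
\end{equation}
where $\N_k$ is symmetric and $k$-linear, $\Sigma=(\sigma_1,\ldots,\sigma_M)$, and $w$ is a
standard Wiener process in $\R^M$. The parameter is $a=(\N,\Sigma)$. As in \cite{HM}, let
$\J$ be the set of parameters satisfying the following three conditions.

\begin{assumption}\label{ass:coercive}
One has $\scal{x,\N(x)}\le C-c|x|^N$ on $\R^d$ for some $c,C>0$.
\end{assumption}

\begin{assumption}\label{ass:hypo}
Let $A_0$ be the span of the $\sigma_k$, and let $A_{j+1}$ be spanned by $A_j$ and the
vectors $\N_N(v_1,\ldots,v_N)$ with $v_i\in A_j$. Then $A_d=\R^d$.
\end{assumption}

\begin{assumption}\label{ass:control}
For any starting point and any $T>0$, the time-$T$ values of the solutions to
$\dot x=\N(x)+\Sigma\dot h$, with $h$ smooth, are dense in $\R^d$.
\end{assumption}

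Let $q_j$ be the part of $\scal{x,\N(x)}$ that is homogeneous of degree $j$. Comparing $x$
with $-x$ shows what Assumption~\ref{ass:coercive} means. For odd $N$, it says that
$q_{N+1}<0$ on the unit sphere. For even $N$, it says that $q_{N+1}\equiv0$ and $q_N<0$ on
the unit sphere. Derivatives in $a$ must therefore be taken within the linear space $\LL$
of all parameters ($N$ odd), or of those with $q_{N+1}\equiv0$ ($N$ even). The set
$\K\supset\J$ on which Assumptions~\ref{ass:coercive} and~\ref{ass:hypo} hold is open in
$\LL$.

\begin{theorem}\label{theo:SDE}
Fix $t>0$ and $a_0\in\J$. There is a neighbourhood $O$ of $a_0$ in $\LL$ on which
\eqref{e:SDE} has a unique invariant probability measure $\mu_a$. If $\phi\in\CC^1(\R^d)$
and $|\phi|+|D\phi|=O(e^{\delta|x|^2})$ for every $\delta>0$, then
$a\mapsto\scal{\phi,\mu_a}$ is $\CC^1$ on $O$, with partial derivatives given by
\eqref{e:LR}.
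\end{theorem}

This is \cite[Thm~4.4]{HM}. The proof given there establishes a spectral gap, using a weak
Harris theorem and the inverse moment bounds of \cite{HMat} for the Malliavin matrix. We do
not prove a spectral gap. We show instead that $\CP_t^a$ is compact and obtain
Assumption~\ref{ass:Poisson} from the Fredholm alternative. For this, almost sure
non-degeneracy suffices. Compactness is used to construct resolvents in \cite{GS}, and it
is combined with qualitative non-degeneracy to prove mixing in \cite{KNS,LL}.

Rescaling time, we take $t=1$ and write $\CP_a=\CP_1^a$. For any continuous path $w$, we
solve \eqref{e:SDE} as an ordinary differential equation for $y_s=x_s-\Sigma w_s$. There is
no blow-up: with $\zeta_s=\Sigma(w_s-w_{s_0})$, the quantity
\[
\tfrac12\tfrac{d}{ds}|x_s-\zeta_s|^2\le C-c|x_s|^N+C|\zeta_s|(1+|x_s|^N)
\]
is bounded above while $|\zeta_s|$ is small, and finitely many such time intervals cover
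$[0,1]$. So $X=x_1$ is a $\CC^1$ function of the initial condition $x$, of $a\in\K$, and of
$w$. Fix a small ball $O_0\subset\K$ around $a_0$. We begin with a standard exponential
estimate, of the type used in \cite{HM}.

\begin{proposition}\label{prop:bounds}
There are $\eta>0$ and $\theta<1$ with the following property. Set $V(x)=e^{\eta|x|^2}$,
and let $X'$ be a derivative of $X$ in a fixed direction of $x$, $a$ or $w$. Then,
uniformly in $x\in\R^d$ and $a\in O_0$,
\begin{equation}\label{e:moment}
\bigl\|V(X)(1+|X'|)\bigr\|_{L^3}\le CV(x)^\theta\;.
\end{equation}
Invariant probability measures exist for $a\in O_0$, and they all satisfy
$\scal{V^3,\mu_a}\le C$.
\end{proposition}

\begin{proof}
The description of $\K$ above gives, with new constants that are uniform over $O_0$,
\[
2\scal{x,\N(x)}+\operatorname{tr}\Sigma\Sigma^*\le C-2c|x|^2-c|x|^N\;.
\]
Put $\theta=e^{-c}$ and $I_s=\int_0^s|x_r|^N\,dr$, and choose $\eta$ with
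$8\eta\|\Sigma\|^2\le c$ on $O_0$. By It\^o's formula,
$\exp\bigl(4\eta(e^{c(s-1)}|x_s|^2+c\theta I_s-Cs)\bigr)$ is a positive local
supermartingale on $[0,1]$. Hence $\|V(X)e^{\eta c\theta I_1}\|_{L^4}\le CV(x)^\theta$.
Gronwall's inequality for the linearised equation for $y$ gives
\[
|X'|\le C(1+\|w\|_\infty)(1+I_1)\exp\Bigl(C\int_0^1|x_s|^{N-1}ds\Bigr)
\le C'(1+\|w\|_\infty)e^{\eta c\theta I_1}\;,
\]
and \eqref{e:moment} follows by H\"older's inequality.

Invariant measures exist by It\^o's formula for $|x|^2$ and the Krylov--Bogoliubov
argument. By \eqref{e:moment}, $\CP_aV^3\le\frac12V^3+C$, so
$\scal{V^3\wedge n,\mu_a}\le\scal{(2^{-k}V^3+2C)\wedge n,\mu_a}$. Let $k\to\infty$ and then
$n\to\infty$.
\end{proof}

We take $U=W=V$ and write $\|u\|=\|u\|_{1;V,V}$. By truncation and mollification,
$\CC^1_{V,V}$ consists of the $\CC^1$ functions with $|u|+|Du|=o(V)$ at infinity, and
$\CC_V$ of the continuous functions that are $o(V)$. The bound \eqref{e:moment} gives
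uniform integrability, so $\CP_au(x)=\E u(X)$ is $\CC^1$ in $(x,a)$ for
$u\in\CC^1_{V,V}$, and
\begin{equation}\label{e:tail}
|\CP_au|+|D_x\CP_au|+|D_a\CP_au|\le C\|u\|\,V^\theta\;.
\end{equation}
Since $V^\theta=o(V)$, the map $a\mapsto\CP_au$ is continuous into $\CC^1_{V,V}$ and
continuously differentiable into $\CC_V$. In particular, Assumptions~\ref{ass:diff}
and~\ref{ass:bound} hold along every line in $O_0$.

The next statement is the classical qualitative form of H\"ormander's argument. We include
a pathwise proof in the spirit of \cite{MP}.

\begin{proposition}\label{prop:nondeg}
Let $a\in\K$. For almost every $w$, the only row vector solution of
$\dot p_s=-p_sD\N(x_s)$ with $p_s\Sigma=0$ on $[0,1]$ is $p=0$.
\end{proposition}

\begin{proof}
By scaling and Blumenthal's zero-one law, almost every $w$ has the following property: for
each rational $s\in[0,1)$, each basis vector of $\R^M$ is a limit point of
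$(w_{s+r}-w_s)/\sqrt r$ as $r\downarrow0$. Fix such a $w$, and let $\CS$ be the space of
polynomial vector fields $F$ with $p_sF(x_s)=0$ on $[0,1]$. It contains the $\sigma_k$.
Write $[G,F]=DF\,G-DG\,F$.

Let $F\in\CS$. Since $p$ and $y$ are $\CC^1$, taking increments gives
\[
p_sDF(x_s)\Sigma(w_{s+r}-w_s)=O\bigl(r+|w_{s+r}-w_s|^2\bigr)\;.
\]
Dividing by $\sqrt r$, we get $p_sDF(x_s)\sigma_k=0$ for rational $s$, hence for all $s$.
Thus $[\sigma_k,F]\in\CS$. Iterating this and using Taylor's formula, we find
$p_sF(y_s+\Sigma v)=0$ for all $s$ and all $v\in\R^M$. Differentiating in $s$ and then
setting $v=w_s$ shows that $[\N,F]\in\CS$.

The polynomial fields $G$ with $[G,\CS]\subset\CS$ form a Lie algebra $\CG$, by the Jacobi
identity, and we have shown that it contains $\N$ and the $\sigma_k$. If
$v_1,\ldots,v_N$ are constant fields in $\CS\cap\CG$, then
$[v_1,\N]=-[\N,v_1]\in\CS\cap\CG$, and so
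\[
N!\,\N_N(v_1,\ldots,v_N)=[v_N,[\ldots,[v_1,\N]\ldots]]\in\CS\cap\CG\;.
\]
By induction, $\R^d=A_d\subset\CS$, which means that $p=0$.
\end{proof}

Compactness now follows from the closability of the derivative on Wiener space, a standard
tool for which we refer to \cite{BH}.

\begin{proposition}\label{prop:compact}
Let $a_n\to a$ in $O_0$. If $\sup_n\|u_n\|<\infty$ and $u_n\to0$ locally uniformly, then
$\|\CP_{a_n}u_n\|\to0$. In particular, $\CP_a$ is compact on $\CC^1_{V,V}$.
\end{proposition}

\begin{proof}
By \eqref{e:tail}, it suffices to show that $\CP_{a_n}u_n(z_n)$ and $D\CP_{a_n}u_n(z_n)$
tend to zero whenever $z_n\to z$. Let $X_n$ and $X$ be the time-one solutions for
$(z_n,a_n)$ and $(z,a)$. Put $F_n=u_n(X_n)$ and $Y_n=Du_n(X_n)$. By pathwise convergence
and \eqref{e:moment}, we have $F_n\to0$ and $X_n'\to X'$ in $L^2$, while $Y_n$ is bounded
in $L^2$. The two quantities in question are $\E F_n$ and $\E(Y_nD_xX_n)$, so it remains
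to show that every weak limit point $Y$ of $(Y_n)$ vanishes.

Let $h$ be a $\CC^1$ path with $h_0=0$, and let $\partial_h$ denote the derivative in $w$
along $h$. Let $G$ be a smooth compactly supported function of finitely many values of $w$.
Gaussian integration by parts along $h$ gives
\[
\E\bigl(G\,Y_n\partial_hX_n\bigr)=\E\bigl(G\,\partial_hF_n\bigr)
=\E\Bigl(F_n\Bigl(G\int_0^1\dot h\cdot dw-\partial_hG\Bigr)\Bigr)\to0\;.
\]
Hence $Y\partial_hX=0$ almost surely. Now
$\partial_hX=\int_0^1J_{s,1}\Sigma\dot h_s\,ds$, where $J_{s,1}$ is the Jacobian of the
flow from time $s$ to time $1$. Letting $\dot h$ range over a countable dense set, we see
that $p_s=YJ_{s,1}$ almost surely satisfies $p_s\Sigma=0$ for all $s$. It also solves the
equation in Proposition~\ref{prop:nondeg}, so $Y=p_1=0$.

Finally, a bounded sequence in $\CC^1_{V,V}$ has a locally uniformly convergent subsequence
by Arzel\`a--Ascoli. Applying the first claim to differences of its terms shows that its
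image under $\CP_a$ is Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:SDE}]
Set $Q_au=u-\CP_au+u(0)$. We claim that, for $a$ in some neighbourhood $O$ of $a_0$,
\begin{equation}\label{e:apriori}
\|u\|\le C\|Q_au\|\;,\qquad u\in\CC^1_{V,V}\;.
\end{equation}
We follow the usual argument for collectively compact operators \cite{Anselone}. If
\eqref{e:apriori} fails, there are $a_n\to a_0$ and $u_n$ with $\|u_n\|=1$ and
$\|Q_{a_n}u_n\|\to0$. Along a subsequence, $u_n$ converges locally uniformly to a
continuous $u$ with $|u|\le V$, and \eqref{e:moment} gives $Q_{a_0}u=0$. Integrating
against an invariant measure $\mu$ of $\CP_{a_0}$ yields $u(0)=0$. Therefore
$\CP_{a_0}u=u$, and
\[
\iint\bigl(u(y)-u(x)\bigr)^2\,\CP_{a_0}(x,dy)\,\mu(dx)
=2\scal{u^2-u\,\CP_{a_0}u,\mu}=0\;.
\]
Each $\CP_{a_0}(x,\cdot)$ has full support, by Assumption~\ref{ass:control}, the continuity
of $X$ in $w$, and the full support of Wiener measure. So $u$ is constant, hence zero.
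Proposition~\ref{prop:compact} now gives
$u_n=Q_{a_n}u_n+\CP_{a_n}u_n-u_n(0)\to0$ in norm, a contradiction.

Since $Q_a$ is a compact perturbation of the identity, the Fredholm alternative and
\eqref{e:apriori} show that it is invertible, with $\|Q_a^{-1}\|\le C$ on $O$. For
$f\in\CC^1_{V,V}$, the function $\psi=Q_a^{-1}f$ solves $(1-\CP_a)\psi=f-\psi(0)$, and it
is the only solution up to constants. Integrating against any invariant measure gives
$\scal{f,\mu_a}=\psi(0)$. This proves both the uniqueness of $\mu_a$ and
Assumption~\ref{ass:Poisson}. As $\phi\in\CC^1_{V,V}$, Corollary~\ref{cor:Poisson} shows
that the partial derivatives of $\scal{\phi,\mu_a}$ exist on $O$ and equal
$\scal{\partial\CP_aQ_a^{-1}\phi,\mu_a}$, which is \eqref{e:LR}.

It remains to check their continuity. The identity
$Q_b^{-1}f-Q_a^{-1}f=Q_b^{-1}(\CP_b-\CP_a)Q_a^{-1}f$ shows that $Q_a^{-1}f$ is continuous
in $a$. By \eqref{e:tail}, $\partial\CP_aQ_a^{-1}\phi$ is then continuous in $\CC_V$.
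Moreover, $\scal{f,\mu_a}=(Q_a^{-1}f)(0)$ is continuous for $f\in\CC^1_{V,V}$, and so for
all $f\in\CC_V$ by density and \eqref{e:basic}. Together with \eqref{e:basic}, these two
facts give the claim.
\end{proof}

\end{document}
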